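\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Sandpile monomorphisms and mirror images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang and Shkolnikov proved that the sandpile group of a convex polyform $P_1$ embeds into that of a convex polyform $P_2$ whenever copies of $P_1$ with directed and colored sides tile $P_2$. We give a self-contained proof of about one page. Summing the signed copies of a function over all tiles commutes with the Laplacian of the whole lattice $\Z^2$, and a single sign-reversing involution removes the terms by which this Laplacian differs from the reduced one. The proof requires neither a description of the sandpile group by harmonic functions nor a case distinction at the corners of the tiles. It yields the original monomorphism and does not use convexity.
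\end{abstract}

\section{Introduction}
\subsection{Background}
The Laplacian of a function $u:\Z^2\rightarrow\Q$ is given by
\begin{align*}
\Delta u(v)=\sum_{w\sim v}u(w)-4u(v),
\end{align*}
where $w$ runs over the four lattice neighbors of $v$. For a finite domain $\Gamma\subset\Z^2$, we regard the elements of $\Z^\Gamma$ and $\Q^\Gamma$ as functions on $\Z^2$ which vanish outside of $\Gamma$. The reduced Laplacian $\Delta_\Gamma:\Q^\Gamma\rightarrow\Q^\Gamma$ first applies $\Delta$ and then sets all values outside of $\Gamma$ to zero. The sandpile group of the domain is
\begin{align*}
G_\Gamma=\Z^\Gamma/\Delta_\Gamma(\Z^\Gamma),
\end{align*}
and we write $[f]$ for the class of $f\in\Z^\Gamma$. This group describes the recurrent configurations of the sandpile model of Bak, Tang and Wiesenfeld \cite{Bak1987,Dhar1990}. Even for rectangles, its structure depends delicately on the side lengths \cite{Dhar1995,Akyar2026}.

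Lang and Shkolnikov \cite{Lang2022} discovered that certain tilings of one polygon by another induce monomorphisms between sandpile groups, and used them to define limits of these groups on the plane. Their proof has three stages. First, the sandpile group is identified with a quotient of a group of rational-valued harmonic functions; this relies on the group being generated at the boundary of the domain. Second, a harmonic function is copied with alternating signs onto the tiles. The vertices between the tiles are then examined case by case, according to their neighbors and to the angles of the tiles meeting there. Third, the resulting function is made harmonic again by adding, for each tile, an integer-valued solution of an exterior Dirichlet problem. Convexity is invoked in all three stages.

The closest later work is by Shkolnikov \cite[Section~3]{Shkolnikov2025}. He identifies the sandpile group with a group of circle-valued harmonic functions by the snake lemma, and obtains in these terms a direct formula for the monomorphisms between rectangles, which needs no third stage. He also states that the corresponding matrix with entries $0,\pm1$ induces a monomorphism for a large class of ``grid foldings'', which allows for diagonal folds and non-convex shapes. That paper does not, however, verify the compatibility of this matrix with the Laplacians, which is the content of the second stage above.

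The map used below is this same signed copying map, and is thus due to \cite{Lang2022,Shkolnikov2025}. Our contribution is a complete argument in which the second stage reduces to one cancellation, and in which the sandpile group is used only through its definition. The cancellation is an instance of the classical reflection principle, or method of images, in the form of a sign-reversing involution as used by Gessel and Zeilberger for lattice walks \cite{Gessel1992}. Reflections were applied to sandpile groups in other settings in \cite{Berget2012,Hough2019}. Finally, deciding whether $[f]=0$ by the integrality of $\Delta_\Gamma^{-1}f$ is the idea behind the toppling invariants of \cite{Dhar1995}. No result of these papers is assumed in the proof of the main theorem.

\subsection{Monomorphisms from mirror images (main result)}
We recall the setting of \cite{Lang2022}. Cutting every unit square of $\Z^2$ along both diagonals gives a tiling $M$ of the plane by closed triangles, whose long edges are exactly the edges of the square lattice. An automorphism of $M$ is an isometry $g$ of the plane which permutes these triangles; it is therefore also an automorphism of the graph $\Z^2$. We set $s(g)=+1$ if $g$ preserves orientation, and $s(g)=-1$ if it does not.

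An \emph{$M$-polyform} $P$ is the interior of a non-empty, finite and connected union of triangles of $M$, which are said to belong to $P$. The \emph{sides} of $P$ are the maximal closed segments in its topological boundary $\partial P$; each of them is a union of edges of triangles. We write $\Gamma(P)=P\cap\Z^2$ and $G_P=G_{\Gamma(P)}$.

A tiling of a polyform $P_2$ by a polyform $P_1$ is given by a finite set $T$ of automorphisms of $M$ such that the tiles $g(P_1)$, $g\in T$, are pairwise disjoint and the union of their closures is the closure of $P_2$. Give every side of $P_1$ a direction and a color of its own, and let each tile inherit them. Then $T$ is a \emph{DC-tiling} if adjacent tiles meet along common sides, on whose color and direction they agree. If $g(e)$ is such a common side of $g(P_1)$ and $h(P_1)$, equality of the colors means that $h(e)=g(e)$, and equality of the directions that $g$ and $h$ agree at both ends of $e$. The condition thus reads:
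\begin{itemize}
\item[(DC)] If $g,h\in T$ are distinct, $e$ is a side of $P_1$, and $g(e)$ shares a segment with the boundary of $h(P_1)$, then $g$ and $h$ agree at every point of $e$.
\end{itemize}

For an arbitrary function $f:\Z^2\rightarrow\Q$, we define its \emph{unfolding} along $T$ by
\begin{align}\label{eq:unfolding}
Uf=\sum_{g\in T}s(g)\,f\circ g^{-1}.
\end{align}

\begin{theorem}\label{theorem:main}
Let $T$ be a DC-tiling of an $M$-polyform $P_2$ by an $M$-polyform $P_1$. Then $[f]\mapsto[Uf]$ is a well-defined group monomorphism $G_{P_1}\rightarrowtail G_{P_2}$.
\end{theorem}
For convex $P_1$ and $P_2$, this gives the main theorem of Lang and Shkolnikov \cite[Theorem~1.1]{Lang2022}.

As an example, let $P_1$ be the triangle with corners $(0,0)$, $(3,0)$ and $(3,3)$. Its domain consists of the single vertex $(2,1)$, so that $G_{P_1}\cong\Z/4\Z$. The eight symmetries of the square $P_2=(-3,3)^2$ form a DC-tiling, and the unfolding of one particle at $(2,1)$ is
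\begin{align*}
\begin{pmatrix}
0&1&0&-1&0\\
-1&0&0&0&1\\
0&0&0&0&0\\
1&0&0&0&-1\\
0&-1&0&1&0
\end{pmatrix}.
\end{align*}
By the theorem, its class has order four in the sandpile group of the $5\times5$ domain.

\subsection{Relation to the original construction}
Two supplements, neither of which is needed for Theorem~\ref{theorem:main}, confirm that nothing is lost with respect to \cite{Lang2022}. The limits of the sandpile group studied there are defined by a specific monomorphism $\mu(T)$, and we recover exactly this map.
\begin{lemma}\label{lemma:sameMap}
For convex $P_1$ and $P_2$, the monomorphism of Theorem~\ref{theorem:main} equals the monomorphism $\mu(T)$ of \cite[Section~4]{Lang2022}.
\end{lemma}

Furthermore, we take adjacent tiles to meet along whole sides, as does the proof in \cite{Lang2022}. One could also read the definition as allowing two sides of equal color and direction to overlap only partly. In the convex case, this does not admit any additional tilings.
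\begin{lemma}\label{lemma:wholeSides}
Let $P_1$ and $P_2$ be convex, and let $T$ be a tiling of $P_2$ by $P_1$ in which any two sides of tiles sharing a segment have the same color and direction. Then $T$ satisfies (DC).
\end{lemma}

\section{Overview of the proofs}
We defined $U$ on all functions on $\Z^2$, and not only on those supported in $P_1$, because it then commutes with $\Delta$ term by term. For $u$ supported in $P_1$, the full and the reduced Laplacian of $u$ differ only on $\partial P_1$. In Section~\ref{section:main}, we show that the unfolding of any function supported on $\partial P_1$ vanishes inside of $P_2$. To this end, we fix one side of $P_1$ and pair each tile with its mirror image in the copy of that side. This pairing does not depend on how many tiles meet at a vertex, so that corners need no separate treatment. It follows that $U$ intertwines the two reduced Laplacians, which gives Theorem~\ref{theorem:main}. Lemmata~\ref{lemma:sameMap} and \ref{lemma:wholeSides} are proved in Section~\ref{section:comparison}.

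\section{Construction of the monomorphism}\label{section:main}
In this section, we prove Theorem~\ref{theorem:main}. We abbreviate $\Gamma_i=\Gamma(P_i)$ and $\Delta_i=\Delta_{\Gamma_i}$. Since a polyform $P$ is open,
\begin{align}\label{eq:star}
\text{every triangle of $M$ with a corner in $\Gamma(P)$ belongs to $P$.}
\end{align}

\begin{lemma}\label{lemma:cancel}
If $f:\Z^2\rightarrow\Q$ is supported on $\partial P_1$, then $Uf$ vanishes on $\Gamma_2$.
\end{lemma}
\begin{proof}
By linearity, we may assume that $f$ is supported on a single side $e$ of $P_1$. Let $r$ be the reflection in the line through $e$, and let $v\in\Gamma_2$. Only the elements of $T_v=\{g\in T\mid v\in g(e)\}$ contribute to $Uf(v)$.

For $g\in T_v$, choose an edge of $M$ which lies in $g(e)$ and ends at $v$. Both triangles at this edge belong to $P_2$ by \eqref{eq:star}, but only one of them belongs to $g(P_1)$. The other one thus belongs to a tile $h(P_1)$ with $h\neq g$. By (DC), the isometry $g^{-1}h$ fixes $e$ pointwise. As it is not the identity, it equals $r$. Hence $gr=h\in T_v$.

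The map $g\mapsto gr$ is therefore an involution of $T_v$. It reverses the sign $s(g)$, and it leaves the point $g^{-1}(v)\in e$ unchanged. The terms $s(g)f(g^{-1}(v))$ of $Uf(v)$ thus cancel in pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $u\in\Q^{\Gamma_1}$. The tiles are disjoint subsets of $P_2$, so that $Uu(g(p))=s(g)u(p)$ for $g\in T$ and $p\in\Gamma_1$, while $Uu$ is zero at all other vertices. Hence $Uu\in\Q^{\Gamma_2}$, and
\begin{align}\label{eq:integral}
u\in\Z^{\Gamma_1}\iff Uu\in\Z^{\Gamma_2}.
\end{align}

By \eqref{eq:star}, all neighbors of a vertex of $\Gamma_1$ lie in the closure of $P_1$. The difference $\Delta u-\Delta_1u$ is thus supported on $\partial P_1$, and its unfolding vanishes on $\Gamma_2$ by Lemma~\ref{lemma:cancel}. Moreover, $\Delta$ commutes with every automorphism of the graph $\Z^2$, and hence with the sum \eqref{eq:unfolding}. On $\Gamma_2$, we therefore have
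\begin{align}\label{eq:intertwine}
\Delta_2Uu=\Delta Uu=U\Delta u=U\Delta_1u,
\end{align}
that is, $\Delta_2U=U\Delta_1$ as maps from $\Q^{\Gamma_1}$ to $\Q^{\Gamma_2}$.

Each $\Delta_i$ is invertible over $\Q$. Indeed, if its kernel were non-trivial, it would contain a function with a positive maximum, and the Laplacian of this function would be negative at a rightmost vertex where the maximum is attained. Thus $U\Delta_1^{-1}=\Delta_2^{-1}U$, and \eqref{eq:integral} gives, for every $f\in\Z^{\Gamma_1}$,
\begin{align*}
[f]=0
\iff\Delta_1^{-1}f\in\Z^{\Gamma_1}
\iff\Delta_2^{-1}Uf\in\Z^{\Gamma_2}
\iff[Uf]=0.
\end{align*}
Read from left to right, this shows that the homomorphism $[f]\mapsto[Uf]$ is well-defined. Read from right to left, it shows that it is injective.
\end{proof}

\section{Comparison with the original construction}\label{section:comparison}
In this section, $P_1$ and $P_2$ are convex.
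\medskip

\begin{proof}[Proof of Lemma~\ref{lemma:sameMap}]
In \cite[Section~4]{Lang2022}, an element of $G_{P_1}$ is written as $[-\Delta_1H]$ for a suitable $H\in\Q^{\Gamma_1}$. Its image under $\mu(T)$ is defined to be $[-\Delta_2(\hat{H}+X)]$, where $\hat{H}$ is, in our notation, $UH$, and where $X\in\Z^{\Gamma_2}$ is the sum of the corrections associated to the tiles. Since $[\Delta_2X]=0$, this image is $[-\Delta_2UH]$, which equals $[U(-\Delta_1H)]$ by \eqref{eq:intertwine}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:wholeSides}]
Suppose that sides of two distinct tiles overlap on a line $\ell$; we have to show that they coincide. The two tiles lie in opposite half-planes of $\ell$. Since $P_2$ is convex, the segment in which $\ell$ meets the closure of $P_2$ thus lies in $P_2$, except for its endpoints.

Divide all sides of tiles contained in $\ell$ into two families, according to the half-plane in which the (convex) tile lies. Sides of the same family do not overlap. Both families have the same union: at every edge of $M$ within such a side, both triangles belong to $P_2$, and they belong to different tiles. The first members of the two families along $\ell$ therefore start at the same point. They overlap, so they have the same color, hence the same length, and thus coincide. Removing this pair and repeating the argument shows that the two families consist of the same segments.
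\end{proof}

\end{document}
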